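\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\teta}{\widetilde{\eta}}

\title[Homotopy groups of $\mathbf{A}_3^2$-complexes]{A short calculation of the 2-local unstable homotopy groups of indecomposable $\mathbf{A}_3^2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zhu and Pan which lists $\pi_6$ and $\pi_7$ of the indecomposable $\mathbf{A}_3^2$-complexes at the prime $2$. The method is to attach the $5$-cell before the last $4$-cell, so that each step is controlled by ordinary Whitehead products with a single attaching map.
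\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

An $\mathbf{A}_n^k$-complex is a finite $(n-1)$-connected CW-complex of dimension at most $n+k$. It is indecomposable if it is not equivalent to a wedge of two noncontractible complexes. By Chang's classification \cite{Chang}, the indecomposable $\mathbf{A}_3^2$-complexes which are nontrivial at $2$ are the following, where $r,s\geq 1$.
\begin{itemize}
\item[(i)] Spheres: $S^3$, $S^4$, $S^5$.
\item[(ii)] Elementary Moore spaces: $M^n_{2^r}=S^n\cup_{2^r}e^{n+1}$ for $n=3,4$.
\item[(iii)] Elementary Chang complexes:
\begin{align*}
C^5_\eta&=S^3\cup_{\eta_3}e^5, & C^5_r&=C^5_\eta\cup_{2^rx}e^4,\\
C^{5,s}&=(S^3\vee S^4)\cup_{x\eta_3+2^sy}e^5, & C^{5,s}_r&=C^{5,s}\cup_{2^rx}e^4.
\end{align*}
\end{itemize}
Here and below $x$ and $y$ are the inclusions of $S^3$ and $S^4$, and $\eta_3$ is the suspended Hopf map.

The homotopy groups of these spaces through dimension $5$, and the stable group $\pi_6(M^4_{2^r})$, are classical \cite{Hilton1951,Baues}. Higher groups were obtained by Mukai \cite{Mukai} for $C^5_\eta$, and by Wu \cite{Wu}, Mukai and Shinpo \cite{MS}, and Liu \cite{Liu} for the Moore spaces with $r=1,2,3$ respectively. Zhu and Pan \cite{ZP} determined $\pi_6$ and $\pi_7$ in all cases. They used Gray's relative James construction \cite{Gray}, as developed by Yang, Mukai and Wu \cite{YMW}. The later papers \cite{JZ,Zhu} carry that method to other dimensions, and quote \cite{ZP} for the groups considered here.

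The proof in \cite{ZP} collapses $C^{5,s}_r$ onto $S^5\vee S^4$. Its longest part evaluates the connecting homomorphism on the Whitehead product in $\pi_8(S^5\vee S^4)$. This involves eleven undetermined coefficients, two auxiliary fibrations and an appendix. The extension problems are then settled with results from \cite{Wu,MS,MM}.

In this paper we build the complexes in the order displayed in (iii) and collapse only the last cell. The base is then a single sphere, so that evaluation never arises. The group $\pi_7(C^{5,s})$ turns out to be $\pi_7(S^3\vee S^4)$ modulo two relations. The delicate summand $\Z_{2^{\min\{r,s\}+1}}$ of $\pi_7(C^{5,s}_r)$ appears as a subgroup of the cyclic group $\pi_4(C^{5,s})$. All the lifts we need from the base sphere are made from one coextension of $\eta$. Apart from textbook theorems, the proof uses only the first four stems of Toda's tables, the group $\pi_{n+2}(M^n_2)\cong\Z_4$ and the bundle $SU(3)\to S^5$.

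\begin{theorem}[Zhu and Pan]\label{main}
After localization at $2$, the following hold for all $r,s\geq1$.
\begin{itemize}
\item[$(1)$]
\begin{align*}
\pi_6(M^3_{2^r})&\cong\begin{cases}
\Z_4\oplus\Z_2,&r=1,\\
\Z_8\oplus\Z_2\oplus\Z_2,&r=2,\\
\Z_4\oplus\Z_2\oplus\Z_{2^r},&r\geq3;
\end{cases}\\
\pi_7(M^3_{2^r})&\cong\Z_2\oplus\Z_2\oplus(1-\epsilon_r)\Z_4;\\
\pi_7(M^4_{2^r})&\cong\Z_{2^{\min\{2,r-1\}}}\oplus\Z_{2^{r+1}}\oplus\Z_2.
\end{align*}
\item[$(2)$]
\begin{align*}
\pi_6(C^5_\eta)&\cong\Z_2;\\
\pi_6(C^5_r)&\cong\Z_2\oplus(1-\epsilon_r)\Z_2\oplus\Z_{2^{r+\epsilon_r}};\\
\pi_6(C^{5,s})&\cong\Z_2\oplus\Z_2\oplus\Z_{2^s};\\
\pi_6(C^{5,s}_r)&\cong\Z_2\oplus\Z_2\oplus(1-\epsilon_r)\Z_2\oplus\Z_{2^{\min\{r,s\}}}\oplus\Z_{2^{r+\epsilon_r}}.
\end{align*}
\item[$(3)$]
\begin{align*}
\pi_7(C^5_\eta)&\cong\Z_{(2)};\\
\pi_7(C^5_r)&\cong\Z_4\oplus\Z_{2^{r+1}};\\
\pi_7(C^{5,s})&\cong\Z_{2^{\min\{s,2\}}}\oplus\Z_{2^{s+2}};\\
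\pi_7(C^{5,s}_r)&\cong\Z_{2^{\min\{s-\epsilon_r,2\}}}\oplus\Z_{2^{\min\{s+1,r+1\}}}\oplus\Z_{2^{s+2}}\oplus\Z_4.
\end{align*}
\end{itemize}
Here $\Z_k=\Z/k\Z$, $\Z_{(2)}$ is the ring of $2$-local integers, $\epsilon_1=1$, and $\epsilon_r=0$ for $r\geq2$.
\end{theorem}

Section \ref{sec:lemmas} describes the effect of attaching one cell. Part (1) is proved in Section \ref{sec:Moore}, and parts (2) and (3) in Section \ref{sec:Chang}.

\section{Some notations and lemmas}\label{sec:lemmas}

Spaces and maps are pointed, and all homotopy and homology groups are tensored with $\Z_{(2)}$. Juxtaposition denotes composition. An element keeps its name when it is pushed forward along an inclusion, and $\Z_k\{\alpha\}$ is a cyclic group of order $k$ generated by $\alpha$.

We use the Blakers--Massey and Freudenthal theorems in the following forms \cite[Section 4.2]{Hatcher}. Let $Y$ be a $2$-connected CW-complex. If the CW-pair $(G,Y)$ is $a$-connected, then $\pi_i(G,Y)\to\pi_i(G/Y)$ is bijective for $i\leq a+2$. The suspension $\Sigma^n:\pi_i(Y)\to\pi_{i+n}(\Sigma^nY)$ is bijective for $i\leq4$ and onto for $i=5$.

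Now let $Y$ be a CW-complex whose $3$-skeleton is $S^3$ or a point. Let $g:S^n\to Y$ be a cellular map with $n=3$ or $4$. Put $X=Y\cup_gCS^n$, and let $p:X\to S^{n+1}$ collapse $Y$. The homotopy fibre $F$ of $p$ consists of the pairs $(z,\gamma)$, where $z\in X$ and $\gamma$ is a path from $p(z)$ to the base point. Constant paths give an inclusion $j:Y\to F$. The homotopy sequence of $p$ yields
\begin{equation}\label{ses}
0\to\frac{\pi_k(F)}{\partial\pi_{k+1}(S^{n+1})}\to\pi_k(X)\xrightarrow{p_*}\ker\bigl(\partial:\pi_k(S^{n+1})\to\pi_{k-1}(F)\bigr)\to0.
\end{equation}

The space $\Omega S^{n+1}$ acts on $F$ by appending loops, and $\partial$ is induced by the action on the base point. For $a\in S^n$, let $\ell_a$ be the loop traced in $S^{n+1}$ by the ray of $CS^n$ from the vertex to $a$. Sliding $z$ along this ray deforms the map $a\mapsto(*,\ell_a)$ into $jg$. Hence
\begin{equation}\label{susp}
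\partial(\Sigma\alpha)=jg\alpha\qquad\text{for }\alpha\in\pi_k(S^n).
\end{equation}
Let $t\in H_n(\Omega S^{n+1})$ be the class of $a\mapsto\ell_a$, so that $H_*(\Omega S^{n+1})=\Z_{(2)}[t]$ acts on $H_*(F)$.

Form a complex $G$ by attaching $Y\times S^n$ to $Y$ along $(\mathrm{id},g):Y\vee S^n\to Y$. Thus $G/Y=\Sigma^nY$. The map $(z,a)\mapsto j(z)\cdot\ell_a$ agrees with $(j,jg)$ on $Y\vee S^n$ up to homotopy, so it gives a map $G\to F$ extending $j$.

The next two lemmas are known in substance. The complex $G$ is the second stage of Gray's model of $F$ \cite{Gray}, and Lemma \ref{exact} is a variant of James's theorem on attaching a cell \cite{James}. In our range both have short direct proofs.

\begin{lemma}\label{fibre}
Multiplication by $t$ gives isomorphisms $\widetilde H_{k-n}(F)\cong H_k(F,Y)$. The map $\pi_k(G)\to\pi_k(F)$ is bijective for $k\leq7$.
\end{lemma}

\begin{proof}
Replace $p$ by a fibration, so that $Y\subset F\subset X$. The Wang isomorphism $H_{k+1}(X,F)\cong H_{k-n}(F)$ turns the boundary map into multiplication by $\pm t$ \cite[Chapter VII]{Whitehead}. The homology of $(X,Y)$ lies in degree $n+1$, and it maps isomorphically to $H_{n+1}(X,F)\cong H_0(F)$. The sequence of the triple $(X,F,Y)$ now gives the first claim.

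Since $F$ is $2$-connected, it follows that $H_i(Y)\to H_i(F)$ is bijective for $i\leq4$ and onto for $i=5$. The map
\[
\widetilde H_{k-n}(Y)\cong H_k(G,Y)\to H_k(F,Y)
\]
sends $u$ to $j_*(u)t$. It is therefore bijective for $k\leq7$ and onto for $k=8$. Whitehead's theorem gives the second claim.
\end{proof}

For $4\leq k\leq7$ define
\[
h:\pi_k(F)\cong\pi_k(G)\to\pi_k(\Sigma^nY)\cong\pi_{k-n}(Y).
\]
This map commutes with composition by $\eta$ on the right. For $k=n+3$ it is, up to sign, the Hurewicz map to $H_{n+3}(F,Y)=H_3(Y)t$.

\begin{lemma}\label{exact}
For $4\leq k\leq7$ there is an exact sequence
\[
\pi_{k-n+1}(Y)\xrightarrow{[-,g]}\pi_k(Y)\xrightarrow{j_*}\pi_k(F)\xrightarrow{h}\pi_{k-n}(Y)\xrightarrow{[-,g]}\pi_{k-1}(Y),
\]
where $[-,g]$ is the Whitehead product with $g$.
\end{lemma}

\begin{proof}
We use the homotopy sequence of $(G,Y)$. For $\beta\in\pi_{i-n}(Y)$, the map $\beta\times\mathrm{id}$ carries the top cell of $S^{i-n}\times S^n$ to a class $\bar\beta\in\pi_i(G,Y)$. Its boundary is $[\beta,g]$ by definition. Its image under $q:\pi_i(G,Y)\to\pi_i(\Sigma^nY)$ is $\pm\Sigma^n\beta$. For $i\leq n+4$ both $q$ and $\Sigma^n$ are bijective. This proves everything except exactness at $\pi_7(Y)$ when $n=3$.

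In that case $\Sigma^3:\pi_5(Y)\to\pi_8(\Sigma^3Y)$ is still onto. So $\pi_8(G,Y)$ is generated by the classes $\bar\beta$ and by $\ker q$, and we must show that $\ker q$ has zero boundary. Let $G'\subset G$ be the union of $Y$ and the image of $Y^{(3)}\times S^3$. The skeleton $Y^{(3)}$ is a group, so $G'$ retracts onto $Y$ by $(z,a)\mapsto z\cdot g(a)$. The pair $(G,G')$ is $6$-connected, so $\pi_8(G,G')\cong\pi_8(G/G')$. Hence an element of $\ker q$ vanishes in $\pi_8(G,G')$ and comes from $\pi_8(G',Y)$. Its boundary is zero because of the retraction.
\end{proof}

We name the elements of the homotopy groups of spheres as in \cite[Chapter V]{Toda}. For $n\geq3$, the classes $\eta_n$ and $\eta_n^2$ generate $\pi_{n+1}(S^n)\cong\Z_2$ and $\pi_{n+2}(S^n)\cong\Z_2$. Moreover
\begin{align*}
\pi_6(S^3)&=\Z_4\{\nu'\}, & \pi_7(S^4)&=\Z_{(2)}\{\nu_4\}\oplus\Z_4\{\Sigma\nu'\},\\
\pi_7(S^3)&=\Z_2\{\nu'\eta_6\}, & \pi_8(S^4)&=\Z_2\{\nu_4\eta_7\}\oplus\Z_2\{\Sigma\nu'\eta_7\},
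\end{align*}
and $\pi_8(S^5)=\Z_8\{\nu_5\}$ with $\nu_5=\Sigma\nu_4$. The class $\nu_4$ has Hopf invariant one, and
\[
\eta_3^3=2\nu',\qquad\eta_3\nu_4=\nu'\eta_6,\qquad[\iota_4,\iota_4]=\pm(2\nu_4-\Sigma\nu').
\]
Since $S^3$ is a group, its Whitehead products vanish and $(b\iota_3)\alpha=b\alpha$ for every integer $b$.

Hilton's formula \cite{Hilton1955} states that
\begin{equation}\label{Hilton}
(\alpha+\beta)\nu_4=\alpha\nu_4+\beta\nu_4\pm[\alpha,\beta]\qquad\text{for }\alpha,\beta\in\pi_4(Y).
\end{equation}
It gives $(b\iota_4)\nu_4=b\nu_4+\binom b2(2\nu_4-\Sigma\nu')$, where the sign is forced because the left side has Hopf invariant $b^2$. In particular
\begin{equation}\label{degree}
(2^r\iota_4)\nu_4=2^{2r-1}(2\nu_4-\Sigma\nu')+2^{r-1}\Sigma\nu'.
\end{equation}

The last lemma of this section supplies the splittings of \eqref{ses}. Its second part imitates Toda's construction of $\nu'$. For $C^{5,1}_1$, an element of the same kind is quoted in \cite{ZP} from \cite{MM}.

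\begin{lemma}\label{lifts}
Let $S^n\xrightarrow{i}M^n_{2^r}\xrightarrow{p}S^{n+1}$ be the inclusion and the pinch map, where $n\geq3$.
\begin{itemize}
\item[(i)] There is $\teta_n\in\pi_{n+2}(M^n_{2^r})$ with $p\teta_n=\eta_{n+1}$ and $2\teta_n=\epsilon_r\,i\eta_n^2$. Hence $\eta_{n+1}^2$ and $\eta_{n+1}^3$ have lifts $\teta_n\eta_{n+2}$ and $\teta_n\eta^2_{n+2}$ of order $2$.
\item[(ii)] Suppose that $M^3_{2^r}\subset X$ and that $p$ extends over $X$. If $\epsilon_r\,x\eta_3^2=0$ in $\pi_5(X)$, then $\Sigma\nu'$ has a lift of order $4$ in $\pi_7(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $r=1$ this is the classical description of $\pi_{n+2}(M^n_2)\cong\Z_4$; see \cite{Baues} and compare \cite[Corollary 3.7]{Toda}. For $r\geq2$, apply the map $M^n_2\to M^n_{2^r}$ of degree $2^{r-1}$ on the bottom cell and degree $1$ on the top cell.

(ii) We have $2\teta_3=0$ in $\pi_5(X)$, so $\teta_3$ extends to a map $\theta:M^5_2\to X$. Put $\alpha=\theta\teta_5$. Then $2\alpha=\teta_3\eta_5^2$. Hence $4\alpha=0$ and $2p_*\alpha=\eta_4^3=2\Sigma\nu'$, which forces $p_*\alpha=\pm\Sigma\nu'$.
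\end{proof}

\section{Elementary Moore spaces}\label{sec:Moore}

\subsection{Calculating $\pi_6(M^3_{2^r})$}

Take $Y=S^3$ and $g=2^rx$. Lemma \ref{exact} becomes
\begin{equation}\label{S3}
0\to\pi_k(S^3)\to\pi_k(F)\xrightarrow{h}\pi_{k-3}(S^3)\to0.
\end{equation}
The comparison with $\Omega S^4$ in the next proof is adapted from \cite[Section 3.1]{ZP}.

\begin{lemma}\label{boundary}
There is $\omega\in\pi_6(F)$ with $h(\omega)=\pm x$ such that
\begin{align*}
\partial(\Sigma\nu')&=2^rx\nu', & \partial(\nu_4)&=2^r\omega+2^{r-1}x\nu',\\
\partial(\Sigma\nu'\eta_7)&=0, & \partial(\nu_4\eta_7)&=\epsilon_r\,x\nu'\eta_6.
\end{align*}
\end{lemma}

\begin{proof}
The first formula is \eqref{susp}, and the second row follows from the first by composing with $\eta$. It remains to find $\partial(\nu_4)$.

Since $\nu_4$ has Hopf invariant one, its adjoint has Hurewicz image $\pm t^2$. In $H_*(F)$ we have $1\cdot t^2=(1\cdot t)t=2^rxt$, so $h\partial(\nu_4)=\pm2^rx$. By \eqref{S3},
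\[
\partial(\nu_4)=2^r\omega+l\,x\nu'
\]
for some integer $l$ and some $\omega$ with $h(\omega)=\pm x$.

The identity of $S^3$ extends to a map $M^3_{2^r}\to S^3\cup_{\iota_3}CS^3$ covering $2^r\iota_4$. The target is contractible, so its connecting homomorphism is bijective. The map of fibres therefore gives a homomorphism $\lambda:\pi_6(F)\to\pi_7(S^4)$ with $\lambda\partial=(2^r\iota_4)_*$. By \eqref{susp} it satisfies $\lambda(x\nu')=\Sigma\nu'$. Now \eqref{degree} gives
\[
l\,\Sigma\nu'\equiv(2^r\iota_4)\nu_4\equiv2^{r-1}\Sigma\nu'\pmod{2^r\pi_7(S^4)}.
\]
Thus $l\equiv2^{r-1}+2^rl'\pmod 4$ for some integer $l'$. Replace $\omega$ by $\omega+l'x\nu'$.
\end{proof}

By Lemma \ref{lifts}(i), the generator of $\pi_6(S^4)$ has a lift of order $2$. So \eqref{ses} gives
\[
\pi_6(M^3_{2^r})\cong\Z_2\oplus\frac{\Z_4\{x\nu'\}\oplus\Z_{(2)}\{\omega\}}{\langle2^rx\nu',\ 2^r\omega+2^{r-1}x\nu'\rangle}.
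\]
The quotient is $\Z_4\{\omega\}$ for $r=1$. It is $\Z_8\{\omega\}\oplus\Z_2\{2\omega+x\nu'\}$ for $r=2$, and $\Z_4\{x\nu'\}\oplus\Z_{2^r}\{\omega\}$ for $r\geq3$.

\subsection{Calculating $\pi_7(M^3_{2^r})$}

By \eqref{S3}, $\pi_7(F)=\Z_2\{x\nu'\eta_6\}\oplus\Z_2\{\omega\eta_6\}$. By Lemma \ref{boundary}, its quotient by $\partial\pi_8(S^4)$ is $\Z_2$ for $r=1$ and $\Z_2\oplus\Z_2$ for $r\geq2$.

Since $\partial(\nu_4)$ has infinite order, the kernel of $\partial$ on $\pi_7(S^4)$ is $\Z_2\{2\Sigma\nu'\}=\Z_2\{\eta_4^3\}$ for $r=1$ and $\Z_4\{\Sigma\nu'\}$ for $r\geq2$. Parts (i) and (ii) of Lemma \ref{lifts} split \eqref{ses} in these two cases. Hence
\[
\pi_7(M^3_{2^r})\cong\Z_2\oplus\Z_2\oplus(1-\epsilon_r)\Z_4.
\]

\subsection{Calculating $\pi_7(M^4_{2^s})$}

We call the exponent $s$ here, to match its later use. Take $Y=S^4$ and $g=2^sy$, and put
\[
c=y\nu_4,\qquad d=y\Sigma\nu'.
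\]
By Lemma \ref{exact}, $\pi_7(F)$ is $\Z_{(2)}\{c\}\oplus\Z_4\{d\}$ modulo $[y,g]=\pm2^s(2c-d)$. In this quotient $\partial(\nu_5)=2^{s-1}d$, by \eqref{susp} and \eqref{degree}. Lemma \ref{lifts}(i) splits \eqref{ses}, and so
\begin{equation}\label{M4}
\pi_7(M^4_{2^s})=\Z_{2^{s+1}}\{c\}\oplus\Z_{2^{\min\{s-1,2\}}}\{d\}\oplus\Z_2\{\teta_4\eta_6\}.
\end{equation}
This proves part (1) of Theorem \ref{main}.

\section{Elementary Chang-complexes}\label{sec:Chang}

\subsection{Attaching the $5$-cell}

We first treat $C^5_\eta$ and $C^{5,s}$. We also record the facts about $\pi_4$ and $\pi_5$ that are needed for the last cell.

\begin{lemma}\label{Ceta}
We have
\[
\pi_4(C^5_\eta)=0,\quad\pi_5(C^5_\eta)=\Z_{(2)}\{\zeta\},\quad\pi_6(C^5_\eta)=\Z_2\{x\nu'\},\quad\pi_7(C^5_\eta)\cong\Z_{(2)},
\]
and $[\zeta,x]$ is twice a generator of the last group.
\end{lemma}

\begin{proof}
The principal $S^3$-bundle $SU(3)\to S^5$ has characteristic class $\eta_3$ \cite[\S24]{Steenrod}. So $SU(3)\simeq C^5_\eta\cup e^8$, and the connecting homomorphism sends $\iota_5,\eta_5,\eta_5^2,\nu_5$ to $\eta_3,\eta_3^2,2\nu',\nu'\eta_6$ respectively. This gives the first three groups, with $\zeta$ projecting to $2\iota_5$. It also shows that $\pi_7(SU(3))=0$. Since $\pi_8(SU(3))$ is finite,
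\[
\pi_7(C^5_\eta)\cong\pi_8(SU(3),C^5_\eta)\cong H_8(SU(3))=\Z_{(2)}.
\]
The map $S^5\times S^3\to SU(3)$, $(a,b)\mapsto\zeta(a)b$, extends $(\zeta,x)$. Under these isomorphisms $[\zeta,x]$ therefore corresponds to its degree. It is a bundle map over $2\iota_5$, so the degree is $\pm2$.
\end{proof}

Put $w=[x,y]$, and keep the notation $c=y\nu_4$, $d=y\Sigma\nu'$.

\begin{lemma}\label{Cs}
We have $\pi_4(C^{5,s})=\Z_{2^{s+1}}\{y\}$ with $x\eta_3=2^sy$, and $2\pi_5(C^{5,s})=0$. Moreover
\begin{align*}
\pi_6(C^{5,s})&=\Z_2\{x\nu'\}\oplus\Z_2\{y\eta_4^2\}\oplus\Z_{2^s}\{w\},\\
\pi_7(C^{5,s})&=\Z_{2^{s+2}}\{c\}\oplus\Z_{2^{\min\{s,2\}}}\{d\},\\
\pi_7(C^{5,s})/\langle x\nu'\eta_6\rangle&\cong\Z_{2^{s+2}}\oplus\Z_{2^{\min\{s-1,2\}}}.
\end{align*}
\end{lemma}

\begin{proof}
Take $Y=S^3\vee S^4$ and $g=x\eta_3+2^sy$. By Hilton's theorem \cite{Hilton1955},
\begin{align*}
\pi_4(Y)&=\Z_2\{x\eta_3\}\oplus\Z_{(2)}\{y\},\qquad\pi_5(Y)=\Z_2\{x\eta_3^2\}\oplus\Z_2\{y\eta_4\},\\
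\pi_6(Y)&=\Z_4\{x\nu'\}\oplus\Z_2\{y\eta_4^2\}\oplus\Z_{(2)}\{w\},\\
\pi_7(Y)&=\Z_{(2)}\{c\}\oplus\Z_4\{d\}\oplus\Z_2\{x\nu'\eta_6\}\oplus\Z_2\{w\eta_6\}.
\end{align*}
Bilinearity and the identity $[x\eta_3,y]=w\eta_6$ give
\[
[x,g]=2^sw,\qquad[x\eta_3,g]=0,\qquad[y,g]=w\eta_6\pm2^s(2c-d).
\]
Since $[x,g]$ has infinite order, Lemma \ref{exact} shows that $\pi_k(F)$ is $\pi_k(Y)$ modulo these products for $4\leq k\leq7$. By \eqref{susp}, \eqref{Hilton} and \eqref{degree},
\begin{gather*}
\partial(\iota_5)=g,\qquad\partial(\eta_5)=x\eta_3^2,\qquad\partial(\eta_5^2)=2x\nu',\\
\partial(\nu_5)=x\nu'\eta_6+2^{2s-1}(2c-d)+2^{s-1}d.
\end{gather*}
Thus $\partial$ is injective on $\pi_k(S^5)$ for $k\leq7$. By \eqref{ses}, $\pi_k(C^{5,s})$ is the quotient of $\pi_k(Y)$ by the products and boundaries just listed. This proves the claims for $k\leq6$.

For $k=7$ the two relations can be written as
\[
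w\eta_6=2^s(2c-d),\qquad x\nu'\eta_6=2^{s-1}(d+w\eta_6).
\]
Use them to eliminate the two generators of order $2$. The remaining relations are $4d=0$, $2^{s+2}c=0$ and $2^sd=0$, which gives $\pi_7(C^{5,s})$. In this group we may replace the generator $d$ by $d'=d+w\eta_6=d+2^{s+1}c$, which has the same order. The last claim follows because $x\nu'\eta_6=2^{s-1}d'$.
\end{proof}

\subsection{Calculating $\pi_6(C^5_r)$ and $\pi_6(C^{5,s}_r)$}

For the rest of the paper $Y$ is $C^5_\eta$ or $C^{5,s}$ and $g=2^rx$, so that $X$ is $C^5_r$ or $C^{5,s}_r$. Put $m=\min\{r,s\}$. In both cases $x\eta_3$ is divisible by $2$ in $\pi_4(Y)$, so
\begin{equation}\label{vanish}
x\eta_3^2=0\quad\text{and}\quad2x\nu'=0\quad\text{in }\pi_*(Y).
\end{equation}

The inclusion $M^3_{2^r}\subset X$ commutes with the pinch maps to $S^4$. It induces a map of fibres which respects the action of $\Omega S^4$. Hence $\omega$ defines a class in $\pi_6(F)$ with $h(\omega)=\pm x$, and the formulas of Lemma \ref{boundary} hold for $X$.

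Lemmas \ref{exact}, \ref{Ceta} and \ref{Cs} give
\[
\pi_6(F)=\Z_2\{x\nu'\}\oplus\Z_{(2)}\{\omega\}\oplus T,
\]
where $T=0$ for $X=C^5_r$ and $T=\Z_2\{y\eta_4^2\}\oplus\Z_{2^m}\{w\}$ for $X=C^{5,s}_r$. The subgroup $\partial\pi_7(S^4)$ is generated by $2^r\omega+\epsilon_r\,x\nu'$, and Lemma \ref{lifts}(i) splits \eqref{ses}. Therefore
\[
\pi_6(X)\cong\Z_2\oplus(1-\epsilon_r)\Z_2\oplus\Z_{2^{r+\epsilon_r}}\oplus T.
\]
Together with Lemmas \ref{Ceta} and \ref{Cs}, this proves part (2) of Theorem \ref{main}.

\subsection{Calculating $\pi_7(C^5_r)$ and $\pi_7(C^{5,s}_r)$}

By Lemma \ref{boundary} and \eqref{vanish}, the kernel of $\partial$ on $\pi_7(S^4)$ is $\Z_4\{\Sigma\nu'\}$. Lemma \ref{lifts}(ii) applies by \eqref{vanish} and splits \eqref{ses}, so
\begin{equation}\label{pi7}
\pi_7(X)\cong\Z_4\oplus\bigl(\pi_7(F)/\langle\epsilon_r\,x\nu'\eta_6\rangle\bigr).
\end{equation}

Let $X=C^5_r$. Lemmas \ref{exact} and \ref{Ceta} give
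\[
\pi_7(F)=\pi_7(C^5_\eta)/\langle2^r[\zeta,x]\rangle\cong\Z_{2^{r+1}}.
\]
The class $x\nu'\eta_6$ is zero, since $\pi_7(C^5_\eta)$ has no torsion. Hence $\pi_7(C^5_r)\cong\Z_4\oplus\Z_{2^{r+1}}$.

Let $X=C^{5,s}_r$. By Lemma \ref{Cs}, the map $[-,g]=2^r[-,x]$ vanishes on $\pi_5(Y)$. It sends the generator $y$ of $\pi_4(Y)\cong\Z_{2^{s+1}}$ to $\pm2^rw$, which has order $2^{s-m}$. So Lemma \ref{exact} reads
\begin{equation}\label{last}
0\to\pi_7(C^{5,s})\to\pi_7(F)\xrightarrow{h}\Z_{2^{m+1}}\{2^{s-m}y\}\to0.
\end{equation}
We split this sequence by mapping to $M^4_{2^s}$. A related comparison is used in \cite[Section 4.3]{ZP} to constrain the undetermined coefficients.

\begin{lemma}\label{split}
The sequence \eqref{last} splits.
\end{lemma}

\begin{proof}
Let $\kappa$ be the composite $F\to X\to X/M^3_{2^r}=M^4_{2^s}$. Then $\kappa_*\omega=0$, since $\omega$ comes from the fibre for $M^3_{2^r}$. On $\pi_7(C^{5,s})$, the map $\kappa_*$ sends $c$ to $c$ and $d$ to $d$. Comparing Lemma \ref{Cs} with \eqref{M4}, we see that the kernel of this restriction is annihilated by $2$, and that its image is a direct summand with complement $\Z_2$.

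Choose $\rho\in\pi_7(F)$ with $h(\rho)=2^{s-m}y$. After subtracting an element of $\pi_7(C^{5,s})$, we may assume that $\kappa_*\rho$ lies in that complement. Since
\[
h(2^m\rho)=2^sy=x\eta_3=h(\omega\eta_6),
\]
the class $2^m\rho-\omega\eta_6$ lies in $\pi_7(C^{5,s})$. It is killed by $\kappa_*$ because $m\geq1$, and so it is killed by $2$. Hence $2^{m+1}\rho=0$.
\end{proof}

The class $x\nu'\eta_6$ lies in the summand $\pi_7(C^{5,s})$ of $\pi_7(F)$. Thus \eqref{pi7} and Lemmas \ref{Cs} and \ref{split} give
\[
\pi_7(C^{5,s}_r)\cong\Z_4\oplus\Z_{2^{m+1}}\oplus\Z_{2^{s+2}}\oplus\Z_{2^{\min\{s-\epsilon_r,2\}}}.
\]
The groups $\pi_7(C^5_\eta)$ and $\pi_7(C^{5,s})$ were found in Lemmas \ref{Ceta} and \ref{Cs}. This proves part (3) and completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Baues}
Baues H J. On homotopy classification problems of J.H.C. Whitehead. Lect. Notes in Math., 1985, 1172: 17--55

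\bibitem{Chang}
Chang S C. Homotopy invariants and continuous mappings. Proc. Roy. Soc. London Ser. A, 1950, 202: 253--263

\bibitem{Gray}
Gray B. On the homotopy groups of mapping cones. Proc. London Math. Soc. (3), 1973, 26: 497--520

\bibitem{Hatcher}
Hatcher A. Algebraic Topology. Cambridge University Press, 2002

\bibitem{Hilton1951}
Hilton P J. Calculation of the homotopy groups of $\mathbf{A}_n^2$-polyhedra (I), (II). Quart. J. Math., 1950, 1: 299--309; 1951, 2: 228--240

\bibitem{Hilton1955}
Hilton P J. On the homotopy groups of the union of spheres. J. London Math. Soc., 1955, 30: 154--172

\bibitem{James}
James I M. On the homotopy groups of certain pairs and triads. Quart. J. Math., 1954, 5: 260--270

\bibitem{JZ}
Jin T, Zhu Z J. The $n+3$, $n+4$ dimensional homotopy groups of $\mathbf{A}_n^2$-complexes. arXiv:2402.11226, 2024

\bibitem{Liu}
Liu X G. On the Moore space $P^n(8)$ and its homotopy groups. Chinese Ann. Math. Ser. A, 2007, 28: 305--318

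\bibitem{MM}
Morisugi K, Mukai J. Lifting to mod $2$ Moore spaces. J. Math. Soc. Japan, 2000, 52: 515--534

\bibitem{Mukai}
Mukai J. The $S^1$-transfer map and homotopy groups of suspended complex projective spaces. Math. J. Okayama Univ., 1982, 24: 179--200

\bibitem{MS}
Mukai J, Shinpo T. Some homotopy groups of the mod $4$ Moore space. J. Fac. Sci. Shinshu Univ., 1999, 34: 1--14

\bibitem{Steenrod}
Steenrod N. The Topology of Fibre Bundles. Princeton University Press, 1951

\bibitem{Toda}
Toda H. Composition Methods in Homotopy Groups of Spheres. Ann. of Math. Studies 49, Princeton University Press, 1962

\bibitem{Whitehead}
Whitehead G W. Elements of Homotopy Theory. Springer-Verlag, 1978

\bibitem{Wu}
Wu J. Homotopy theory of the suspensions of the projective plane. Mem. Amer. Math. Soc., 2003, 162: no. 769

\bibitem{YMW}
Yang J X, Mukai J, Wu J. On the homotopy groups of the suspended quaternionic projective plane. Preprint

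\bibitem{Zhu}
Zhu Z J. The unstable homotopy groups of $2$-cell complexes. arXiv:2410.20416, 2024

\bibitem{ZP}
Zhu Z J, Pan J Z. $2$-local unstable homotopy groups of indecomposable $\mathbf{A}_3^2$-complexes. arXiv:2302.05591, 2023

\end{thebibliography}
\end{document}
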